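# Scaling of the diffusion coefficient in the dissipative standard mapping without random phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion coefficient of the dissipative standard mapping, with nonlinearity $\epsilon$ and dissipation $\gamma$, obeys a scaling law with crossover time proportional to $\gamma^{-1}$ if the phases are assumed random. We prove this law for the deterministic mapping at large $\epsilon$. For any $\delta>0$, it holds for every initial action up to time $\epsilon^{1-\delta}$, and up to $\epsilon^{2-\delta}$ once a vanishing fraction of orbits is set aside. The Gaussian law of the action holds up to $\epsilon^{2-\delta}$, and so does the mean square law for broad ensembles. Accelerator modes show that the exponents 1 and 2 are optimal for the moment laws. We also obtain the leading correlation correction, which has a second crossover at time $4/(\gamma\epsilon)^2$.

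## 1. Introduction

Diffusion is usually associated with noise, but it also appears in deterministic systems, from charged particles in waves to periodically kicked rotors. Chaos then takes the place of noise. The usual model for this mechanism is the standard mapping [1], in which the action receives kicks of strength $\epsilon$. A dissipation $\gamma$ confines the action, so that its growth ends in saturation.

Leonel, Kuwana and Oliveira [2] described this process through a time-dependent diffusion coefficient; see also the review [3]. For small initial action they found
$$D(n)=\frac{\epsilon^2}{4}e^{-\gamma(2-\gamma)n},$$
and hence a crossover exponent $z=-1$. Their derivation assumes that action and angle are statistically independent.

This assumption is not exact. For $\gamma=0$, Rechester and White [4] found, by a Fourier expansion with added noise, that correlations multiply $D$ by approximately $1-2J_2(\epsilon)$. A constant phase shift multiplies this correction by a cosine [5]. There are also islands of ballistic motion, called accelerator modes [1,6].

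To our knowledge, the strongest rigorous result on diffusion is that of Blumenthal, De Simoi and Zhang [7], for $\gamma=0$. They proved a central limit theorem for smooth functions of the angle at times $n=o(\epsilon^{1/4})$. Summing their correlation bound gives $D\simeq\epsilon^2/4$ for $n=o(\epsilon^{3/8})$. Other rigorous results introduce randomness into the mapping [8–10]. The recent proofs of positive metric entropy [11,12] concern Lyapunov exponents rather than transport.

Here we remove the independence assumption from the law of [2]. We extend the Gaussian limit for the action from $\epsilon^{1/4}$ to $\epsilon^{2-\delta}$, with or without dissipation. In the slow-fast formulation of [7], where $n\asymp\epsilon^{2/\alpha}$, this replaces the condition $\alpha>8$ by $\alpha>1$. We also show that the correlation correction does not follow the scaling of [2], and we find its own scaling function.

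We use Dolgopyat's method of standard pairs [13], as in [7], with a subdivision near critical points of the kind used by Benedicks and Carleson [14]. The sliding argument in Lemma 2 is a finite-time stable holonomy, related to arguments in [10–12]. The gain comes from following orbits through the critical strips. We abandon an orbit only when the product of two consecutive stretching factors is small.

Section 2 states the results and establishes the properties of the mapping that replace independence. Section 3 derives the scaling laws, and Section 4 gives our conclusions.

## 2. The mapping and its properties

Let $0\le\gamma\le1/2$ and $\lambda=1-\gamma$. The mapping is
$$T:\quad I_{n+1}=\lambda I_n+\epsilon\sin\theta_n,\qquad \theta_{n+1}=\theta_n+I_{n+1}.\tag{1}$$
It is invertible on the cylinder and multiplies areas by $\lambda$. Unless stated otherwise, $I_0$ is fixed and $\theta_0$ is uniform on $[0,2\pi)$. There is no other randomness.

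The normalized displacement $S_n=(I_n-\lambda^nI_0)/\epsilon$ satisfies
$$S_{n+1}=\lambda S_n+\sin\theta_n,\qquad S_0=0.$$
We define
$$D(n)=\frac{\epsilon^2}{2}\,\mathbb E\big[S_{n+1}^2-S_n^2\big],\qquad v_n=\frac12\sum_{j<n}\lambda^{2j},\qquad\sigma_n^2=\min(n,\gamma^{-1}).$$
For $I_0=0$, this $D$ is the coefficient of [2]. Note that $v_n$ is comparable to $\sigma_n^2$, and that $\sum_{j<n}\lambda^j\le\sigma_n^2$.

**Theorem 1.** *For each $0<\delta<1$ there is $c>0$ such that the following hold as $\epsilon\to\infty$, uniformly in $\gamma$, $I_0$ and $n$.*

*(i) For $n\le\epsilon^{1-\delta}$,*
$$D(n)=\frac{\epsilon^2}{4}\big[\lambda^{2n}+O(\epsilon^{-c})\big].\tag{2}$$

*(ii) For $1\le n\le\epsilon^{2-\delta}$ there are decreasing sets $\Omega_n$ of probability $1-O(\epsilon^{-c})$ such that $D_*(n)=\frac{\epsilon^2}{2}\mathbb E[S_{n+1}^2-S_n^2;\Omega_n]$ satisfies (2). Moreover, for the whole ensemble and bounded $\tau$,*
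$$\mathbb E\,e^{i\tau S_n/\sqrt{v_n}}=e^{-\tau^2/2}+O(\epsilon^{-c}+\sigma_n^{-1}).\tag{3}$$

*(iii) Let $1\le n\le\epsilon^{2-\delta}$, with $\gamma n$ bounded. Let $I_0$ be uniform on an interval of length at least $\epsilon n$; when $\gamma=0$, length $2\pi$ is also allowed. Then, with no orbits removed,*
$$\mathbb E S_n^2=v_n\big[1+O(\epsilon^{-c})\big].\tag{4}$$

*(iv) Statement (i) is false with $\epsilon^{1+\delta}$ in place of $\epsilon^{1-\delta}$, and (iii) is false with $\epsilon^{2+\delta}$ in place of $\epsilon^{2-\delta}$.*

Since $\lambda^{2n}=e^{-\gamma(2-\gamma)n}+O(\gamma)$, Eq. (2) is the law of [2].

**Theorem 2.** *Let $I_0=0$ and $\epsilon^\delta\le n\le\epsilon^{1/2-\delta}$, and let $y=\gamma^2\epsilon^2n/4$ remain bounded. Then*
$$D(n)=\frac{\epsilon^2}{4}\Big[1-2J_2(\epsilon)\,(1-2y)\,e^{-y}+o(\epsilon^{-1/2})\Big].\tag{5}$$

**Notation.** Put $\Lambda=\epsilon^\eta$, where $\eta>0$ is small depending on $\delta$. We write $X\lesssim Y$ if $|X|\le CY$, with $C$ depending only on $\eta$ and on the bounds assumed for $\tau$, $\gamma n$ and $y$. We write $X\asymp Y$ if this holds in both directions. We write $X\prec Y$, or $X=\tilde O(Y)$, if $X\lesssim\Lambda^{C_0}Y$ with an absolute constant $C_0$. Total variation is denoted by $\operatorname{Var}$.

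We do not reduce angles modulo $2\pi$. With $\theta_{-1}=\theta_0-I_0$, Eq. (1) becomes
$$\theta_{k+1}=(1+\lambda)\theta_k+\epsilon\sin\theta_k-\lambda\theta_{k-1}.\tag{6}$$
Let $b(x)=1+\lambda+\epsilon\cos x$ and $a(x)=|b(x)|$. Put $b_k=b(\theta_k)$ and $a_k=|b_k|$ for $k\ge0$, and $a_{-1}=b_{-1}=1$. The set $\{a\le A\}$ has measure $\lesssim A/\epsilon$ on the circle.

**Subdividing the ensemble.** We construct families $\mathcal P_n$ of disjoint intervals of initial angles, called atoms, on which $\theta_n$ is monotone. Start with $\mathcal P_0=\{[0,2\pi)\}$.

Given $\omega\in\mathcal P_n$, measure the interval $\theta_n(\omega)$ in the metric $10\epsilon\,dx/(a(x)+\epsilon^{-1})$. If its length exceeds 1, cut it into equal parts of length between $1/2$ and $1$. Pull the parts back to $\omega$, and discard each part containing a point with $a_{n-1}a_n<\Lambda$. The remaining parts form $\mathcal P_{n+1}$.

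Let $\Omega_n$ be the union of the atoms of $\mathcal P_n$, and let $\chi_n$ be its indicator. On an atom $\omega$, put $\ell_n=|\theta_n(\omega)|$. Conditioning on $\mathcal P_0,\dots,\mathcal P_k$ is denoted by $\mathbb P_k$ and $\mathbb E_k$.

The construction has the following immediate properties.

- Each part has Euclidean length below 1 in the variable $\theta_n$, and $\operatorname{Var}\log(a_n+\epsilon^{-1})\le1/10$ on it.
- An atom with $\ell_n<1$ produces $\lesssim\log\epsilon$ parts, since the circle has length $\lesssim\log\epsilon$ in this metric.
- On a retained part, $a_n\ge\epsilon^{-1}$ and $\operatorname{Var}\log a_n\le1/5$.
- On a discarded part, $a_{n-1}a_n\le2\Lambda$ everywhere.

Grouping factors in pairs gives, on $\Omega_n$,
$$a_k\cdots a_{k+p-1}\ge\epsilon^{-1}\Lambda^{\lfloor p/2\rfloor}\qquad(0\le k<k+p\le n).\tag{7}$$

**Lemma 1.** *On each $\omega\in\mathcal P_n$, the angles $\theta_0,\dots,\theta_n$ are monotone, and:*

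*(a) $|\theta_k(\omega)|\le\min(1,\epsilon^2\Lambda^{-(n-k)/3})$ for $0\le k<n$;*

*(b) the conditional density of $\theta_n$ is $\asymp1/\ell_n$ and has variation $\lesssim1/\ell_n$;*

*(c) $\epsilon^{-5}\le\ell_n\lesssim\epsilon$ and, for $n\ge1$,*
$$\ell_n\lesssim\frac{a_{n-1}^2}{\epsilon},\qquad\frac1{\ell_n}\lesssim\frac{\epsilon}{a_{n-1}^2}+\frac1{a_{n-1}\ell_{n-1}}.\tag{8}$$

*Proof.* Let primes denote derivatives with respect to $\theta_0$, and write $\theta_{k+1}'/\theta_k'=b_ku_k$. Differentiating (6) gives
$$u_k=1-\frac{\lambda}{b_kb_{k-1}u_{k-1}},\qquad u_{-1}=1.\tag{9}$$
Since $a_ka_{k-1}\ge\Lambda$, induction gives $|u_k-1|\le2/\Lambda$, as in Worpitzky's criterion for continued fractions. This proves monotonicity. Part (a) follows from (7) and $|\theta_{n-1}(\omega)|\le1$.

By (a),
$$\operatorname{Var}_\omega\log a_k\le\min(1/5,\epsilon^4\Lambda^{-(n-k)/3}),$$
and the sum over $k<n$ is $\lesssim1$. Equation (9) gives
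$$\operatorname{Var}\log u_k\le\frac3\Lambda\big(\operatorname{Var}\log a_k+\operatorname{Var}\log a_{k-1}+\operatorname{Var}\log u_{k-1}\big).$$
Summing over $k$, we obtain $\operatorname{Var}_\omega\log|\theta_n'|\lesssim1$, which proves (b).

The cutting rule gives
$$\min(\ell_{n-1},a_{n-1}/\epsilon)\lesssim|\theta_{n-1}(\omega)|\lesssim a_{n-1}/\epsilon.$$
This proves (8) and $\ell_n\lesssim\epsilon$. Iterating the second inequality of (8) and pairing factors as in (7) gives $\ell_n\gtrsim\epsilon^{-4}$. The constants accumulated in the iteration are absorbed by the powers of $\Lambda$. ∎

Since $I_n=\theta_n-\theta_{n-1}$, on each atom of $\mathcal P_n$ we have
$$\operatorname{Var}S_n\lesssim1,\qquad\operatorname{Var}(\gamma I_n)\lesssim1+\gamma\ell_n.\tag{10}$$

The next lemma bounds the joint law of two consecutive stretching factors as if the phases were independent.

**Lemma 2.** *There is $M=M(\eta)\ge20/\eta$ such that, for $n\ge k+M$ and $A,B\ge\epsilon^{-1}$,*
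$$\mathbb P_k(\Omega_n,\ a_{n-1}\le A,\ a_n\le B)\lesssim\Lambda AB\,\epsilon^{-2}.\tag{11}$$

*Proof.* By successive conditioning, it suffices to take $n=k+M$.

*Step 1: finding long curves.* Let $p=\lceil60/\eta\rceil$. An atom of $\mathcal P_k$ has $\lesssim(\log\epsilon)^p$ descendants in $\mathcal P_{k+p}$ with $\ell_k,\dots,\ell_{k+p-1}<1$. By Lemma 1, each has conditional probability $\lesssim\epsilon^7\Lambda^{-p/3}$. Their total probability is therefore $\lesssim\epsilon^{-10}$.

If $\ell_j\ge1$, the conditional density of $\theta_j$ modulo $2\pi$ is bounded. Then (8) gives
$$\mathbb P_j(\Omega_{j+1},\ \ell_{j+1}<\epsilon/\Lambda)\lesssim\Lambda^{-1/2}.$$

Call a time $s$ *regular* if $\ell_s,\dots,\ell_{s+4}\ge\epsilon/\Lambda$. The two estimates show that the conditional probability of surviving a block of $p+5$ steps without a regular time is $\lesssim\Lambda^{-1/2}$. Use $\lceil20/\eta\rceil$ consecutive blocks, of total length $M_1$. Outside an event of probability $\lesssim\epsilon^{-10}$, a surviving orbit then has a regular time $s\in(k,k+M_1]$. At such a time, (8) gives
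$$a_{s-1},\dots,a_{s+3}\gtrsim\epsilon\Lambda^{-1/2}.$$
Set $M=M_1+\lceil20/\eta\rceil$.

*Step 2: thickening a curve.* Fix $s$ and an atom $\omega\in\mathcal P_s$ with $\ell_s\ge\epsilon/\Lambda$. On it, $\theta_{s-1}=h(\theta_s)$ with $|h'|\le2/a_{s-1}$. Extend $h$ smoothly to $\mathbb R$ with $|h'|\le1/2$. Let $E\subset\theta_s(\omega)$ correspond to the orbits for which $s$ is regular and the event in (11) occurs.

For $0\le\xi\le1$, let $X_j(x,\xi)$ solve (6) with $X_s=x$ and $X_{s-1}=h(x)+\xi$. Starting at a point of $E$, vary $x=x(\xi)$ so that $X_n$ stays constant.

Suppose that $|b(X_j)-b_j|\le a_j/2$ for $s\le j<n$. The argument for (9) then gives $|\partial_xX_n|\asymp a_s\cdots a_{n-1}$. Thus $x(\xi)$ solves a regular differential equation.

The derivatives $w_j=dX_j/d\xi$ satisfy
$$w_{j+1}=b(X_j)w_j-\lambda w_{j-1},\qquad w_n=0,\qquad w_{s-1}=1+h'w_s.$$
Backward induction gives $w_j=\lambda w_{j-1}/(b(X_j)\hat u_j)$, where
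$$\hat u_{n-1}=1,\qquad\hat u_j=1-\frac{\lambda}{b(X_j)b(X_{j+1})\hat u_{j+1}}=1+O(\Lambda^{-1}).$$
Hence $|w_{s-1}|\le2$ and $|w_j|\lesssim(a_s\cdots a_j)^{-1}$. The four large factors $a_s,\dots,a_{s+3}$, together with (7), give
$$\frac{|b(X_j)-b_j|}{a_j}\lesssim\frac{\epsilon}{(a_s\cdots a_j)\,a_j}\lesssim\frac{\Lambda^2}{\epsilon}.$$
The supposition therefore persists up to $\xi=1$. Also $|X_{n-1}-\theta_{n-1}|\le\epsilon^{-2}$, by (7) and the choice of $M$.

For each $\xi$, the map $x(0)\mapsto x(\xi)$ is injective, by uniqueness for the differential equation. Its derivative is the ratio of two values of $\partial_xX_n$, and so is $\asymp1$. Thus $E$ sweeps out an area $\gtrsim|E|$, on which $a(X_{n-1})\le2A$ and $a(X_n)\le B$.

*Step 3: comparing areas.* The map
$$(x,\xi)\mapsto(\theta,I)=(x\bmod2\pi,\ x-h(x)-\xi)$$
preserves area. It is injective for $0\le\xi\le1$, because shifting $x$ by a nonzero multiple of $2\pi$ changes $x-h(x)$ by at least $\pi$.

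The swept set and its image under $T^{n-s}$ lie in horizontal bands of height $\lesssim\epsilon$. In such a band, the set
$$\{a(\theta-I)\le2A,\ a(\theta)\le B\}$$
has area $\lesssim AB/\epsilon$. Since $\lambda^{n-s}\gtrsim1$, we get $|E|\lesssim AB/\epsilon$. Divide by $\ell_s$, use Lemma 1(b), and sum over the boundedly many values of $s$. ∎

Splitting the range of $a_{n-1}$ dyadically in (11) gives the rate at which orbits are lost:
$$\mathbb P_k(\Omega_n\setminus\Omega_{n+1})\prec\epsilon^{-2}\qquad(n\ge k+M).\tag{12}$$
The first few iterations need a separate estimate.

**Lemma 3.** *For $1\le n\le2M$ we have $\mathbb E[\chi_n\min(1,\ell_n^{-1})]\prec\epsilon^{-1/2}$. For every $n$,*
$$\mathbb P(\Omega_n^c)\prec\epsilon^{-1}+n\epsilon^{-2}.\tag{13}$$

*Proof.* Let $G_0=\Omega_0$. Let $G_{j+1}$ be the union of the atoms of $\mathcal P_{j+1}$ inside $G_j$ on which $a_j\ge1$ throughout. Put $Z_j=\mathbb E[\ell_j^{-1};G_j]$.

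Restricted to $G_j$, the angle $\theta_j$ has density $\lesssim1+Z_j$ modulo $2\pi$. Since $\int_{a\ge1}\epsilon a^{-2}dx\lesssim1$, Eq. (8) gives $Z_{j+1}\lesssim1+Z_j$. Hence $Z_j\lesssim1$ for $j\le2M$.

On $G_j\setminus G_{j+1}$ we have $a_j\le2\Lambda$, so $\mathbb P(G_{2M}^c)\lesssim\Lambda/\epsilon$. With (12), this proves (13).

On $G_n$, Eq. (8) gives $\ell_n^{-1}\lesssim\sum_{j<n}\epsilon a_j^{-2}$. The first claim now follows from $\int_0^{2\pi}\min(1,\epsilon a^{-2})\,dx\lesssim\epsilon^{-1/2}$. ∎

We can now replace the independence assumption by an estimate.

**Lemma 4.** *Let $f$ be continuous and $2\pi$-periodic, with $|f|\le1$ and mean $\bar f$. Suppose that $|g|\lesssim1$ and $\operatorname{Var}g\lesssim1+\nu\ell_n$ on each atom of $\mathcal P_n$, where $0\le\nu\le1$. For $n\ge k+2M$,*
$$\mathbb E_k\big[\chi_n(f(\theta_n)-\bar f)\,g\big]\prec\epsilon^{-1/2}+\nu.\tag{14}$$
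*For $k=0$, this holds at every $n\ge1$.*

*If $f(x)=e^{i(qx+p\epsilon\sin x)}$, with $p\in\{1,2\}$ and integer $|q|\le4$, then for $n\ge k+2M$,*
$$\mathbb E_k\big[\chi_n(f(\theta_n)-\bar f)\,g\big]\prec\epsilon^{-1}+\nu\epsilon^{-1/2}.\tag{15}$$

*Proof.* Integration by parts and Lemma 1(b) bound the average over an atom $\omega$ by a constant times
$$\min\big(1,(\ell_n^{-1}+\nu)\Phi\big),\qquad\Phi=\sup_{J\subset\theta_n(\omega)}\Big|\int_J(f-\bar f)\,dx\Big|,$$
where $J$ ranges over intervals.

To control $\ell_n$, define
$$Y=\epsilon^{-1}+\sum_{j=n-M}^{n-1}\mathbf 1_{a_j<1}+\sum_{j=n-M}^{n-2}\frac{\epsilon\,\mathbf 1_{a_j,a_{j+1}\ge1}}{a_j^2a_{j+1}}.$$
Dyadic summation in (11) gives $\mathbb E_k[\chi_nY]\prec\epsilon^{-1}$. Where $Y<1$, iterate (8) $M$ times, and bound the last term using (7) and $\ell_{n-M}\ge\epsilon^{-5}$. This gives
$$\ell_n^{-1}\lesssim\epsilon a_{n-1}^{-2}+Y.\tag{16}$$
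It follows from (11) that
$$\mathbb E_k[\chi_n\min(1,\ell_n^{-1})]\prec\epsilon^{-1/2}.$$
Since $\Phi\lesssim1$, this proves (14). Lemma 3 covers the early times.

For (15), we use van der Corput's estimates [15]. An integral $\int_Je^{i\phi}$ is $\lesssim(\min|\phi''|)^{-1/2}$, and it is $\lesssim(\min|\phi'|)^{-1}$ if $\phi'$ is monotone. Together with periodicity, they give $|\bar f|+\Phi\lesssim\epsilon^{-1/2}$. This handles the term containing $\nu$ and all atoms with $\ell_n\ge1$. Points where $Y$ exceeds a small constant contribute $\prec\epsilon^{-1}$.

At the remaining points, (8) and (16) give
$$\ell_n\asymp a_{n-1}^2/\epsilon,\qquad1\le a_{n-1}\lesssim\epsilon^{1/2}.$$
If $a_n>Ca_{n-1}^2$ with $C$ large, the phase of $f$ has derivative $\gtrsim a_n$ in absolute value throughout $\theta_n(\omega)$. This derivative has at most two monotone pieces there, so $\Phi\lesssim a_n^{-1}+\ell_n\epsilon^{-1/2}$. At all the remaining points, therefore,
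$$\frac{\Phi}{\ell_n}\lesssim\epsilon^{-1/2}+\frac{\epsilon^{1/2}\,\mathbf 1_{a_n\le Ca_{n-1}^2}}{a_{n-1}^2}+\frac{\epsilon\,\mathbf 1_{a_n\ge1}}{a_{n-1}^2a_n}.$$
By (11), on a dyadic range $a_{n-1}\asymp A$ these three terms contribute
$$\tilde O(A\epsilon^{-3/2}),\qquad\tilde O(A\epsilon^{-3/2}),\qquad\tilde O(A^{-1}\epsilon^{-1}).$$
Summing over $1\le A\lesssim\epsilon^{1/2}$ proves (15). ∎

## 3. Diffusion and the scaling laws

The mean kick must be small enough that it does not accumulate over the diffusion time. We estimate it with the identity
$$e^{i\theta_n}=e^{i(2\theta_{n-1}+\epsilon\sin\theta_{n-1})}\,e^{-i(\theta_{n-2}+\gamma I_{n-1})}.\tag{17}$$
We also use the fact that $e^{i(qx+r\sin x)}$ has mean $J_{-q}(r)$.

**Lemma 5.** *Let $m=\lceil\Lambda^3\rceil+2M+2$. There is a number $\beta$ such that*
$$\big|\mathbb E_{n-m}[\chi_n\sin\theta_n]\big|\le\beta\quad(n\ge m),\qquad\beta\sigma_N\lesssim\Lambda^{-1/2}\quad(N\le\epsilon^{2-\delta}).$$

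*Proof.* If $\gamma>\epsilon^{-1/2}$, then $\sigma_N\le\epsilon^{1/4}$, and (14) with $g=1$ suffices.

Otherwise put $k=n-m$. By (12), changing $\chi_j$ to $\chi_{j-1}$ costs $\tilde O(\epsilon^{-2})$. Apply (15) to (17) at time $n-1$, with $\nu=\gamma$ as allowed by (10). Then substitute $I_{n-1}=\lambda I_{n-2}+\epsilon\sin\theta_{n-2}$ and apply (14) at time $n-2$. Since $J_2(\epsilon)\lesssim\epsilon^{-1/2}$, we obtain
$$\mathbb E_k[\chi_ne^{i\theta_n}]=-J_2(\epsilon)J_1(\gamma\epsilon)\,\mathbb E_k[\chi_{n-2}e^{-i\gamma\lambda I_{n-2}}]+\tilde O(\epsilon^{-1}).\tag{18}$$
The error is acceptable because $\sigma_N/\epsilon\le\epsilon^{-\delta/2}$.

If $\gamma\epsilon\le\Lambda^{-1}$, the main term is $\lesssim\gamma\epsilon^{1/2}$. Its product with $\sigma_N$ is $\lesssim(\gamma\epsilon)^{1/2}\le\Lambda^{-1/2}$.

If $\gamma\epsilon>\Lambda^{-1}$, use (14) in the form
$$\mathbb E_k[\chi_je^{-irI_j}]=J_0(r\epsilon)\,\mathbb E_k[\chi_{j-1}e^{-ir\lambda I_{j-1}}]+\tilde O(\epsilon^{-1/2}),\qquad0<r\le\gamma.$$
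Iterate this $\lceil\Lambda^3\rceil$ times, starting from $r=\gamma\lambda$. Throughout, $r\ge\gamma/2$, so $1-|J_0(r\epsilon)|\gtrsim\Lambda^{-2}$. The product of the Bessel factors is then smaller than every power of $\epsilon^{-1}$. Thus (18) is $\tilde O(\epsilon^{-1})$. ∎

**The diffusion coefficient.** Fix $N\le\epsilon^{2-\delta}$, and put
$$\sigma=\sigma_N,\qquad V_n=\mathbb E[\chi_nS_n^2],\qquad V=\max_{n\le N}V_n.$$
Let $\tilde S=\mathbb E_{n-m}S_{n-m}$ for $n\ge m$, and $\tilde S=0$ otherwise. By (10), on each atom of $\mathcal P_n$,
$$S_n=\lambda^m\tilde S+R,\qquad|R|\lesssim m,\qquad\operatorname{Var}R\lesssim1.\tag{19}$$
Apply Lemma 5 to the first term, and (14) with $g=R/m$ to the second. For $n\le N$, this gives
$$\mathbb E[\chi_nS_n\sin\theta_n]=O(\beta V^{1/2})+\tilde O(\epsilon^{-1/2}).$$
Equations (13) and (14) also give
$$\mathbb E[\chi_n\sin^2\theta_n]=\tfrac12+\tilde O(\epsilon^{-1/2}+N\epsilon^{-2}).$$
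At $n=0$, both identities hold without error. Hence
$$\mathbb E[\chi_nS_{n+1}^2]=\lambda^2V_n+\tfrac12+O(\beta V^{1/2})+\tilde O(\epsilon^{-1/2}+N\epsilon^{-2}).\tag{20}$$

By (12), (13) and (19), replacing $\chi_n$ by $\chi_{n+1}$ on the left costs $\tilde O(\epsilon^{-1}+V\epsilon^{-2})$. Summing the resulting recurrence gives
$$V\lesssim\sigma^2+(\beta\sigma)\,\sigma V^{1/2}+\tilde O(\sigma^2\epsilon^{-2})\,V.$$
Therefore $V\lesssim\sigma^2$, and all the errors above are $O(\Lambda^{-1/2})$. Summing again,
$$V_n=v_n\big[1+O(\Lambda^{-1/2})\big].\tag{21}$$

Subtract $V_n$ from (20), and use $(1-\lambda^2)v_n=(1-\lambda^{2n})/2$. This proves (2) for $D_*$, with $c=\eta/2$.

For every orbit, $|S_n|\le\min(n,\gamma^{-1})$, and so $|S_{n+1}^2-S_n^2|\lesssim n+1$. Equation (13) then gives
$$|D(n)-D_*(n)|\prec\epsilon^2(n+1)(\epsilon^{-1}+n\epsilon^{-2}).$$
This proves part (i) of Theorem 1.

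**The Gaussian distribution.** Let $\varphi_n(t)=\mathbb E[\chi_ne^{itS_n}]$, with $|t|\lesssim1/\sigma$. Write $e^{itS_{n+1}}=e^{it\lambda S_n}e^{it\sin\theta_n}$ and expand the last factor to second order.

By (19), the function $e^{it\lambda S_n}-e^{it\lambda^{m+1}\tilde S}$ has supremum and variation $\lesssim m|t|$ on atoms. Lemma 5 and (14) therefore bound the linear term of the expansion by
$$\beta|t|+\tilde O(t^2\epsilon^{-1/2}).$$
For $n<m$, we use (14) directly and obtain $\tilde O(|t|\epsilon^{-1/2})$. By (14), the quadratic term is $-\frac{t^2}4\varphi_n(\lambda t)+\tilde O(t^2\epsilon^{-1/2})$. Thus
$$\varphi_{n+1}(t)=e^{-t^2/4}\varphi_n(\lambda t)+O\big(\beta|t|+|t|^3+\mathbb P(\Omega_n\setminus\Omega_{n+1})\big)+\tilde O\big(\epsilon^{-1/2}(t^2+|t|\mathbf 1_{n<m})\big).$$
Iterating from $t=\tau/\sqrt{v_N}$ gives
$$\varphi_N(t)=e^{-\tau^2/2}+O\big(\beta\sigma+\sigma^{-1}+\mathbb P(\Omega_N^c)\big)+\tilde O(\epsilon^{-1/2}).$$
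With (13), this proves (3) and completes part (ii).

**The mean square for broad ensembles.** We must show that the discarded orbits do not travel too far. We first claim that, for the uniform ensemble on any horizontal band of height at least $\epsilon$,
$$\mathbb P\big(|S_p|>\Lambda^5\sqrt p\big)\prec p\,\epsilon^{-2}\qquad(1\le p\le\epsilon^{2-\delta}).\tag{22}$$

Cover the band by the segments $\theta_{-1}=\text{const}$, $0\le\theta_0<2\pi$. On these segments $u_0=1$, so we may repeat the construction of Section 2 with $a_{-1}=\epsilon$. Lemmas 1, 2 and 5, Eq. (12), and Lemma 4 for $n\ge k+2M$ keep their proofs.

An orbit discarded in the first $M$ steps now has $a_0\le2\Lambda/\epsilon$, or $a_{j-1}a_j\le2\Lambda$ for some $1\le j<M$. By the area comparison in Step 3 of Lemma 2, such orbits occupy a fraction $\tilde O(\epsilon^{-2})$ of the band. With (12), the fraction lost by time $p$ is $\tilde O(p\epsilon^{-2})$.

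On each segment, put $W_j=\mathbb E_{j+m}[\chi_j\sin\theta_j]$ for $m\le j\le p-m$. Lemma 1(a) gives $|W_j-\sin\theta_j|\le\epsilon^{-3}$ on $\Omega_p$, and Lemma 5 gives $|\mathbb E_{j-m}W_j|\le\beta$.

Within each residue class of $j$ modulo $2m$, the variables $W_j-\mathbb E_{j-m}W_j$ are martingale differences bounded by 2. By Azuma's inequality [16], their sum with weights $\lambda^{p-1-j}$ exceeds $\Lambda\sqrt p$ in absolute value with probability at most $2e^{-\Lambda^2/8}$. Outside these events, on $\Omega_p$,
$$|S_p|\le2m\Lambda\sqrt p+\beta\sigma_p^2+2m+1\le\Lambda^5\sqrt p.$$
This proves (22).

Now take the ensemble of part (iii), on a band of height $H\ge\epsilon n$. For $\gamma=0$, periodicity in $I_0$ reduces height $2\pi$ to this case. At any time $j\le n$, the ensemble lies in a band of height $3H$, and its density has grown by at most $\lambda^{-n}\lesssim1$. Thus (22) applies from every starting time $j\le n$.

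Bisect the time interval $[0,n)$ repeatedly, down to single steps. Call a block $Q=[j,j+p)$ *heavy* if $|S_p\circ T^j|>\Lambda^5\sqrt p$. A block is heavy with probability $\tilde O(|Q|\epsilon^{-2})$, and single steps are never heavy.

If $[0,n)$ is heavy, decompose it into maximal non-heavy blocks. Each has a heavy parent, so
$$|S_n|\le2\Lambda^5\sum_{Q\text{ heavy}}|Q|^{1/2}.$$
By Minkowski's inequality, the $L^2$ norm of the right side is
$$\tilde O\Big(\sum_Q|Q|/\epsilon\Big)=\tilde O(n/\epsilon).$$
Returning to the original sets $\Omega_n$, we conclude that
$$\mathbb E[S_n^2;\Omega_n^c]\prec n\,\mathbb P(\Omega_n^c)+n^2\epsilon^{-2}.$$
Since $v_n\asymp n$ here, Eqs. (13) and (21) prove part (iii).

**Optimality.** We use the accelerator modes of [1,6]. Take $\gamma=0$ and $\epsilon=(4\pi^2l^2+1/4)^{1/2}$, with integer $l\to\infty$. Choose $\theta_*$ such that $\epsilon\sin\theta_*=2\pi l$ and $\epsilon\cos\theta_*=-1/2$. Writing $\theta_n=\theta_*+\pi ln(n+1)+\zeta_n/\epsilon$ gives
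$$\zeta_{n+1}=2\zeta_n-\zeta_{n-1}+\epsilon^2\big[\sin(\theta_*+\zeta_n/\epsilon)-\sin\theta_*\big].$$

This area-preserving mapping has derivatives of every order bounded uniformly in $l$ near the origin. Its linear part has trace $3/2$, so its eigenvalues lie on the unit circle and are not roots of unity.

For each $q$, the Birkhoff normal form [17] therefore gives a function comparable to $\rho^2=\zeta_n^2+\zeta_{n-1}^2$ that changes by $O(\rho^q)$ per step, uniformly in $l$. Choose $q>2+4/\eta$. Orbits starting with $\rho\le\Lambda^{-1}$ then keep $\rho\lesssim\Lambda^{-1}$ up to time $\epsilon^3$. They satisfy $S_n\ge n/2$.

These orbits form a fraction $\gtrsim(\epsilon\Lambda)^{-1}$ of the ensemble $I_0=0$. They form a fraction $\gtrsim(\epsilon\Lambda)^{-2}$ of the ensemble with $I_0$ uniform on $[-\pi,\pi]$. For $\eta<\delta/2$, it follows that $\mathbb ES_n^2/n\to\infty$ at $n=\lfloor\epsilon^{1+\delta}\rfloor$ in the first case, and at $n=\lfloor\epsilon^{2+\delta}\rfloor$ in the second. This contradicts the sum of (2) over time and Eq. (4), respectively. Theorem 1 is proved. ∎

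**The second crossover.** Assume the hypotheses of Theorem 2, and put $\kappa=\gamma\epsilon$. Then $\kappa\lesssim n^{-1/2}$ and $\gamma n=o(\epsilon^{-1/2})$.

Discarded orbits contribute $\tilde O(n/\epsilon)=o(\epsilon^{-1/2})$ to the average of any quantity of size $O(n)$, so we omit the indicators. Part (i) gives $\mathbb ES_n^2\lesssim n$. Hence
$$\frac{2D(n)}{\epsilon^2}=\frac12-\frac12\mathbb E\cos2\theta_n+2\lambda\,\mathbb E[S_n\sin\theta_n]+o(\epsilon^{-1/2}).\tag{23}$$

The last factor in (17) is $G=e^{-i\theta_{n-2}}e^{-i\kappa S_{n-1}}$. Replacing $S_{n-1}$ by $S_{n-2}$ changes it by $O(\kappa)$. Equation (14) then gives $\mathbb EG=o(1)$ and $\mathbb EG^2=o(1)$. Squaring (17) and applying (15),
$$\mathbb Ee^{2i\theta_n}=J_4(2\epsilon)\,\mathbb EG^2+\tilde O(\epsilon^{-1})=o(\epsilon^{-1/2}).$$

Next, multiply (17) by $S_n=\lambda S_{n-1}+\sin\theta_{n-1}$. By (15) with $q=1,3$, the sine contributes $O(\epsilon^{-1/2})|\mathbb EG|+\tilde O(\epsilon^{-1})$. For the other term, use (15) with $g=S_{n-1}G/n$. We obtain
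$$\mathbb E[S_ne^{i\theta_n}]=J_2(\epsilon)\,\mathbb E\big[e^{-i\theta_{n-2}}F(S_{n-1})\big]+o(\epsilon^{-1/2}),\qquad F(s)=se^{-i\kappa s}.$$

Put $S=\lambda S_{n-2}$. Since $|F''(s)|\le2\kappa+\kappa^2|s|$, Taylor's formula gives
$$F(S_{n-1})=F(S)+F'(S)\sin\theta_{n-2},$$
up to an error of mean absolute value $O(\kappa)$.

Apply (14) at time $n-2$ to both terms, with $g=F(S)/n$ and $g=F'(S)/n$. The errors are $\tilde O(n\epsilon^{-1/2})=o(1)$. The means of $e^{-ix}$ and $e^{-ix}\sin x$ are $0$ and $-i/2$, so
$$\mathbb E\big[e^{-i\theta_{n-2}}F(S_{n-1})\big]=-\frac i2\,\mathbb E\big[(1-i\kappa S)e^{-i\kappa S}\big]+o(1).$$

By (3), $\kappa S$ is asymptotically centered Gaussian with variance $\kappa^2n/2=2y$. Its second moment is bounded, so the expectation on the right is $(1-2y)e^{-y}+o(1)$. Taking imaginary parts,
$$\mathbb E[S_n\sin\theta_n]=-\tfrac12J_2(\epsilon)(1-2y)e^{-y}+o(\epsilon^{-1/2}).$$
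Substitution in (23) proves Theorem 2. ∎

Equation (5) has three notable features: (i) at $y=0$ it gives a noise-free proof of the leading Rechester–White term in the stated time window; (ii) the correction changes sign at $y=1/2$; (iii) it decays as $y$ grows, while $\gamma n$ is still small.

The reason is visible in (17). Dissipation shifts the phase by $\gamma I$, and diffusion spreads this shift over the circle well before the action saturates.

## 4. Summary and conclusions

We proved the scaling law for the diffusion coefficient of the dissipative standard mapping without assuming random phases. For any fixed $\delta>0$, the crossover at $n_x\propto\gamma^{-1}$ is established for the full ensemble when $\gamma\ge\epsilon^{-1+\delta}$. When $\gamma\ge\epsilon^{-2+\delta}$, it is established for the Gaussian distribution, for all but a vanishing fraction of orbits, and for the mean squared displacement of broad ensembles.

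The leading correction has a different scaling variable, $\gamma^2\epsilon^2n$. Its crossover time is $4\epsilon^{-2}\gamma^{-2}$, with exponents $z_1=z_2=-2$ in $\epsilon$ and $\gamma$, whereas the leading term has $z_1=0$ and $z_2=-1$. Theorem 2 establishes this second crossover for $\epsilon^{-5/4+\delta}\le\gamma\le\epsilon^{-1-\delta}$.

These results are asymptotic in $\epsilon$, and we give no numerical threshold. The optimality statement uses $\gamma=0$ and special values of $\epsilon$, so longer time ranges may hold for other parameters. The Gaussian limit at $n\asymp\epsilon^2$, which is the case $\alpha=1$ of [7], is not settled here.
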